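\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Reff}{R_{\mathrm{eff}}}

\title{\bf Caging and trapping time of the Sokoban random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The Sokoban random walk moves among random obstacles on $\Z^d$ and is able to push them. We prove that it visits only finitely many sites, for every positive obstacle density and every $d\ge2$. We also show that the tail of its trapping time is heavier than any stretched exponential, contrary to a prediction based on simulations.
\end{abstract}

\section{Introduction}

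De Gennes' ant in a labyrinth \cite{deGennes} is a simple random walk among fixed obstacles, placed independently on $\Z^d$ with density $\rho$. For $d\ge2$ it has a percolation transition: the ant is confined to a finite set when $\rho$ is large, and has a positive chance of an infinite range when $\rho$ is small. If the obstacles kill the walk instead of blocking it, then the probability of surviving $n$ steps is $\exp\{-(c+o(1))n^{d/(d+2)}\}$. This law was found by Balagurov and Vaks \cite{BV} and proved by Donsker and Varadhan \cite{DV}.

Active particles can rearrange the medium in which they move. To model this, Bonomo and Reuveni \cite{BR} allowed the ant to push an obstacle, as in the game Sokoban. Their simulations and scaling argument on $\Z^2$ indicate that the walker then cages itself at every positive density, so that the transition disappears. They left the proof as an open problem, and it is still reported as open in \cite{Klinger}. On regular trees the transition persists \cite{BSR}. Singh, Kessler and Barkai \cite{SKB,SBK} studied the time needed for caging. They derived the Donsker--Varadhan exponent $1/3$ for its tail when $d=1$, found the exponent $1/2$ numerically when $d=2$, and concluded that the model lies in the Donsker--Varadhan universality class. Simulations on other lattices and in higher dimension appear in \cite{SBR}.

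Here we prove the conjecture of Bonomo and Reuveni, and we show that the Donsker--Varadhan prediction fails in every dimension $d\ge2$. Both results hold for any finite pushing strength.

\subsection{Model and results}

Fix $d\ge2$, $\rho\in(0,1)$ and an integer $\kappa\ge1$. The walker starts at $X_0=0$. Every other site of $\Z^d$ holds an obstacle with probability $\rho$, independently. At each step the walker, standing at $x$, chooses one of the $2d$ unit vectors $e$ uniformly. Let $j\ge0$ be the length of the run of obstacles at $x+e,x+2e,\dots$. If $j\le\kappa$, the walker and these $j$ obstacles all move by $e$. Otherwise nothing moves. The original model has $\kappa=1$. We write $\Prob$ for the joint law of the obstacles and the walk.

Let $\mathcal R:=\{X_n;\,n\ge0\}$ be the range. The first theorem rules out a percolation transition.

\begin{theorem}\label{cage}
There is a constant $K=K(d,\kappa)$ such that for all $\rho\in(0,1)$ and $m\ge1$,
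\[
\Prob(|\mathcal R|>m)\le 2\exp\Big\{-\frac{(\rho(1-\rho))^K}{K}\,m\Big\}.
\]
In particular, $\mathcal R$ is almost surely finite.
\end{theorem}

Thus $\E|\mathcal R|$ grows at most like a power of $1/\rho$ as $\rho\to0$, in qualitative agreement with the power law proposed in \cite{BR}. The proof is a finite energy argument. It lets the walker lock itself into a small pocket, a mechanism that was observed numerically in \cite{BR,SKB,SBR}.

Following \cite{SKB}, define the \emph{trapping time} as the last time that a new site is visited:
\[
T:=\sup\big\{n\ge0;\,X_n\notin\{X_0,\dots,X_{n-1}\}\big\}.
\]
The prediction for $d=2$ is that $\Prob(T>n)$ decays like $\exp(-c\sqrt n)$, see \cite[Eq.~(7)]{SKB}. The true decay is much slower.

\begin{theorem}\label{tail}
There are $c,C>0$, depending on $d,\kappa,\rho$, such that for all large $n$,
\[
\exp\{-C(\log n)^{36}\}\le\Prob(T>n)\le(\log n)^{-c}.
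\]
In particular, $\E\exp(T^{\epsilon})=\infty$ for every $\epsilon>0$.
\end{theorem}

The exponent $36$ has not been optimized. The two bounds do not match, and we do not know whether $\E T$ is finite. The environments behind the lower bound are extremely rare, so the theorem does not conflict with the fits in \cite{SKB,SBR} over the simulated range of times.

The reason for the heavy tail is that pushing is not reversible. Simple random walk on a connected set of $m$ sites hits any one of them in expected time $O(m^2)$. In contrast, we build a maze in which a single movable obstacle keeps revolving for an exponentially long time. Its revolutions drive the walker towards the entrance of the maze. A row of such mazes, of total volume polynomial in $\log n$, then keeps the walker away from its far end for $n$ steps.

Mazes with walls too thick to be pushed are a standard tool in the complexity theory of block pushing puzzles \cite{Culberson,Ani}. There the player can avoid the moves that jam a device. A random walker cannot, so our maze has to recover from unwanted pushes by itself.

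\subsection{Organization of the paper}

Section \ref{sec:cage} contains the proofs of Theorem \ref{cage} and of the upper bound in Theorem \ref{tail}. Section \ref{sec:slow} is devoted to the lower bound. The maze is constructed in Section \ref{sec:maze}. In Section \ref{sec:outline} we state its main property and deduce the lower bound. That property is proved in Sections \ref{sec:revolve} and \ref{sec:bias}. Routine estimates are collected in the appendices.

Below, $c$ and $C$ are positive constants whose values may change from line to line. They depend only on $d$, $\kappa$ and $\rho$. We identify $\Z^2$ with $\Z^2\times\{0\}\subset\Z^d$.

\section{Caging}\label{sec:cage}

\subsection{A trap with a door}

Let $r:=\kappa+4$ and $Q:=[-3r,3r]^d\cap\Z^d$. In the \emph{trap configuration} of $Q$, all sites outside the core $[-r,r]^d$ are vacant. The core is filled with obstacles, except for the tunnel $\{(-i,0);\,0\le i\le r\}$ and the five sites
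\begin{equation}\label{pocket}
(0,1),\ (1,1),\ (1,2),\ (1,3),\ (0,3).
\end{equation}

\begin{lemma}\label{door}
If the core is in this configuration and the walker is at $(-r-1,0)$, then some sequence of $r+8$ steps confines it to the core forever.
\end{lemma}

\begin{proof}
Walk along the tunnel to $(0,0)$, visit the sites \eqref{pocket} in order, and take two steps in direction $-e_2$. This pushes the obstacle at $(0,2)$ to $(0,0)$. The walker is now in the vacant rectangle $\{0,1\}\times\{1,2,3\}$. Every coordinate ray leaving this rectangle begins with at least $\kappa+1$ obstacles of the core, so no further push can succeed.
\end{proof}

\subsection{Size of the range}

\begin{proof}[Proof of Theorem \ref{cage}]
We reveal the environment gradually. In a step from $x$ in direction $e$, we \emph{examine} $x+e,x+2e,\dots$ in turn, until we have found a vacant site or $\kappa+1$ obstacles. Only examined sites can change. So, given the past, the unexamined sites other than the origin are still independent with density $\rho$.

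Tile $\Z^d$ by translates of $Q$. Consider a tile $Q'$ not containing the origin, at the moment when one of its sites $z$ is about to be examined for the first time. The walker is then at $z-(j+1)e$ for some $j\le\kappa$, there are $j$ obstacles between it and $z$, and $z$ lies on the face of $Q'$ with inward normal $e$. With conditional probability at least $(\rho(1-\rho))^{|Q|}$, the tile is in the trap configuration.

Suppose that it is. Then the current step succeeds. After $j$ more steps in direction $e$, the walker is at $z$ and the obstacles are at $z+e,\dots,z+je$. One sideways step inside $Q'$ and $\kappa+1$ steps in direction $e$ take it past these obstacles. From there it can walk around the core to the mouth of the tunnel and continue as in Lemma \ref{door}. The total number of steps is at most some $K_0=K_0(d,\kappa)$. If the walker takes these steps, no further tile is ever examined.

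Hence each newly examined tile is the last one with conditional probability at least $p:=(\rho(1-\rho))^{|Q|}(2d)^{-K_0}$. This gives
\[
\Prob\big(|\mathcal R|>(i+1)|Q|\big)\le(1-p)^i,\qquad i\ge0.
\]
Since $p\le1/4$, we get $\Prob(|\mathcal R|>m)\le e^{2p}e^{-pm/|Q|}\le2e^{-pm/|Q|}$.
\end{proof}

\subsection{Upper bound for the trapping time}

\begin{proof}[Proof of the upper bound in Theorem \ref{tail}]
Let $\theta_i$ be the time at which the range reaches size $i$. Fix $i\le m$, and condition on the environment and on the walk up to time $\theta_i<\infty$. Before time $\theta_{i+1}$, only sites within distance $\kappa+1$ of the current range can change. So the system has at most $J:=\lceil e^{Cm}\rceil$ possible states. From any state in which a new site can still be reached, it can be reached within $J$ steps. Therefore, for integers $q\ge1$,
\[
\Prob(\theta_i+qJ<\theta_{i+1}<\infty)\le\big(1-(2d)^{-J}\big)^q .
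\]
Take $m:=\lfloor c\log\log n\rfloor$, with $c$ so small that $J\le\sqrt{\log n}$, and take $q:=\lfloor n/(mJ)\rfloor$. For large $n$ we obtain $\Prob(T>n)\le\Prob(|\mathcal R|>m)+me^{-\sqrt n}$. Now apply Theorem \ref{cage}.
\end{proof}

\section{Slow caging}\label{sec:slow}

\subsection{The maze $G$}\label{sec:maze}

Let $k$ be a large integer. Constants will not depend on $k$. Put
\[
D:=\kappa+4,\qquad \ell:=Dk^3,\qquad b_j:=jD,\qquad a_j:=\ell+jD\quad(1\le j\le k).
\]
The maze is a set of sites $G\subset\Z^2$, regarded as a graph with nearest neighbor edges. It is built in four stages, see Figure \ref{fig:maze}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
\foreach \b/\a in {1/6,2/7,3/8}
  \draw[thick] (\b,\b)--(\a,\b)--(\a,-\a)--(-\a,-\a)--(-\a,\a)--(\b,\a)--cycle;
\foreach \b/\a in {1/6,2/7}{
  \draw[gray] (\a,\b)--++(0,1);
  \draw[gray] (\a,-\a)--++(1,0);
  \draw[gray] (-\a,-\a)--++(0,-1);
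  \draw[gray] (-\a,\a)--++(-1,0);
  \draw[gray] (\b,\a)--++(0,1);}
\draw[gray] (2,2)--(1,2);
\draw[gray] (3,3)--(2,3);
\draw[gray] (1,1)--(-6,1);
\draw[dashed] (4,3)--(4,9)--(-9,9) node[left]{$u$};
\draw[dashed] (8,3)--(8,9)--(9,9) node[right]{$v$};
\fill (6,1) circle (0.22) node[below left]{$J^*$};
\fill (1,1) circle (0.22) node[below]{$P_{1,0}$};
\draw[->] (1.5,-5.2)--(-1.5,-5.2);
\end{tikzpicture}
\caption{The maze for $k=3$, not to scale and without niches. Rings are black, prolongations are gray and antennas are dashed. The arrow points forward.}\label{fig:maze}
\end{figure}

\emph{Rings.} For $1\le j\le k$, ring $j$ is the L-shaped lattice polygon with corners
\begin{align*}
P_{j,0}&=(b_j,b_j), & P_{j,1}&=(a_j,b_j), & P_{j,2}&=(a_j,-a_j),\\
P_{j,3}&=(-a_j,-a_j), & P_{j,4}&=(-a_j,a_j), & P_{j,5}&=(b_j,a_j),
\end{align*}
and $P_{j,6}=P_{j,0}$. For $1\le i\le6$, side $(j,i)$ runs from $P_{j,i-1}$ to $P_{j,i}$. We call this clockwise direction \emph{forward}.

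\emph{Tracks.} Prolong every side of the rings $j<k$, and also side $(k,1)$, in the backward direction until it meets another side. The resulting straight segments, together with the other five sides of ring $k$, are the \emph{tracks}. Track $(j,i)$ has \emph{level} $j$. For $j<k$, its forward end lies on the next track of the same ring, and its backward end lies on track
\begin{equation}\label{backward}
\begin{cases}
(j+1,i-1) & \text{if } i\ge2,\\
(j-1,6) & \text{if } i=1,\ j\ge2,\\
(1,4) & \text{if } i=j=1.
\end{cases}
\end{equation}
All prolongations have length $D$, except that of side $(1,1)$.

\emph{Niches.} A \emph{junction} is a site $J$ that is an end of one track, its \emph{stem}, and an interior site of another, its \emph{bar}. Let $e$ be the direction in which the stem runs into $J$. The \emph{preferred direction} $g$ at $J$ is the forward direction of the bar, except at the junctions $P_{j,0}$ with $j\ge2$, where it is the backward direction. At every junction other than
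\[
J^*:=P_{1,1}
\]
we add the site $J-e-g$, called a \emph{niche}. It completes a $2\times2$ square with $J$, $J-e$ and $J-g$.

\emph{Antennas.} From $u':=(b_k+D,b_k)$ draw a path north to height $a_k+D$, and then west to the \emph{entrance} $u:=(-a_k-D,a_k+D)$. From $v':=P_{k,1}$ draw a path north to the same height, and then east to the \emph{exit} $v:=(a_k+D-1,a_k+D)$.

\medskip

This defines $G$, and $|G|\le Ck^4$. We record four properties.

\begin{enumerate}[(G1)]
\item \emph{Every maximal run of sites outside $G$ along a coordinate line has length at least $\kappa+1$.} Indeed, tracks and antennas follow the grid of mesh $D$. Niches are diagonal neighbors of grid vertices, and the two sites between a niche and its vertex belong to $G$. So each run has length at least $D-3$.

\item \emph{An interior site of a track of level less than $k$ has at most one neighbor in $G$ off that track.} If it has one, we call it a \emph{branch site}. The branch sites are the junctions and the neighbors of niches, and each track has at most eight of them.

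\item \emph{Removing one interior site of a track of level less than $k$ leaves $G$ connected.} This holds because the rings are cycles, consecutive rings are joined by several disjoint prolongations, each prolongation is attached at both ends, each niche has two neighbors, and the antennas are attached to ring $k$.

\item \emph{The $\ell-1$ sites strictly between $P_{1,0}$ and $J^*$ have degree two.}
\end{enumerate}

Fill the complement of $G$ with obstacles and put one more obstacle, the \emph{box}, at $J^*$. The Sokoban walk in this environment, started at $u$, is the \emph{closed process}. By (G1), the box is the only obstacle that can move.

The \emph{current track} is the unique track having the position of the box as an interior site. Its level is the \emph{level of the box}. We say that the maze \emph{breaks} when this level reaches $k$. Until then, by (G2), the box can be pushed in both directions along the current track and in no other direction. An \emph{arrival} occurs when it reaches an end of this track. The box is then at a junction $J$, the walker is at $J-e$, and the bar of $J$ becomes the current track. By \eqref{backward}, an arrival raises the level by at most one.

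\subsection{Lower bound: reduction to one maze}\label{sec:outline}

Among the first $t$ steps of the closed process, let $A(t)$ count those in which the walker is at $u$ and chooses $-e_1$. Let $B(t)$ count those in which it is at $v$ and chooses $e_1$. These are its attempts to leave through the entrance and through the exit.

\begin{proposition}\label{pump}
There are constants $\gamma,C>0$ such that for all large $k$ the following holds, with some integer $1\le U\le Ck^9$. With probability at least $1-Ce^{-\gamma k}$, the maze does not break by time $e^{\gamma k}$, and
\begin{equation}\label{bias}
A(t)\ge\Big(1+\frac1{32U}\Big)B(t)\qquad\text{for all } 4U^4\le t\le e^{\gamma k}.
\end{equation}
\end{proposition}

We first deduce the lower bound. The argument counts edge crossings backward from the target, as is usual for walks on the line \cite{KKS}.

\begin{proof}[Proof of the lower bound in Theorem \ref{tail}]
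Given a large $n$, put
\[
k:=\lceil\gamma^{-1}\log n\rceil,\qquad \eta:=\frac1{32U},\qquad t_0:=4U^4,\qquad N:=\lceil2\gamma k/\eta\rceil .
\]
Then $(1+\eta)^N\ge e^{\gamma k}\ge n$. Place translates $G_1,\dots,G_N$ of $G$ in a row, so that the entrance of $G_1$ is the origin and the entrance of $G_{i+1}$ is the eastern neighbor of the exit of $G_i$. Let $z_0,z_1$ be the next two sites east of the exit of $G_N$, and let $\Lambda:=G_1\cup\dots\cup G_N\cup\{z_0,z_1\}$. Consecutive mazes differ by the translation $(2a_k+2D)e_1$, which preserves the grid, so (G1) also holds for $\Lambda$.

Let $\mathcal E$ be the event that $\Lambda$ is vacant except for a box at each copy of $J^*$, and that all other sites within distance $\kappa+1$ of $\Lambda$ hold obstacles. Then $\Prob(\mathcal E)\ge e^{-CN|G|}$. We condition on $\mathcal E$.

Give each $G_i$, and also the site $z_0$, its own independent sequence of uniform directions. Until it hits $z_1$, the walker uses the next unused direction of the piece in which it stands. This does not change its law. Until some maze breaks, the walker can return to $G_i$ only through the site by which it left, and it finds the box where it left it. So the steps taken in $G_i$ follow a copy of the closed process. The departures through the entrance (for $i\ge2$) and through the exit are counted by the corresponding functions $A_i$ and $B_i$.

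Consider the event that all $N$ copies satisfy the conclusion of Proposition \ref{pump}, and that the first $t_0$ directions of $z_0$ equal $-e_1$. Since $Ne^{-\gamma k}\to0$, its probability is at least $\frac12(2d)^{-t_0}$. On this event no maze breaks by time $n$. We claim that $z_1$ is not visited by time $n$ either.

Suppose that it is, and let $t_i\le n$ be the number of steps taken in $G_i$ before that visit. The walker has stepped back from $z_0$ at least $t_0$ times, so $B_N(t_N)\ge t_0$. Every westward crossing from $G_i$ to $G_{i-1}$ is preceded by its own eastward crossing, so $B_{i-1}(t_{i-1})\ge A_i(t_i)$. Whenever $B_i(t_i)\ge t_0$, we have $t_i\ge t_0$ and \eqref{bias} applies. Downward induction on $i$ now gives
\[
n\ge A_1(t_1)\ge(1+\eta)^Nt_0>n,
\]
a contradiction.

Thus, with probability at least $\frac12(2d)^{-t_0}$, at time $n$ no maze has broken and $z_1$ is unvisited. In that case (G3) provides a path of length at most $|\Lambda|$ from the walker to $z_1$ that avoids all boxes. By the Markov property, the walker follows it with probability at least $(2d)^{-|\Lambda|}$, and then $T>n$. Altogether,
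\[
\Prob(T>n)\ge\exp\{-C(N|G|+t_0)\}\ge\exp\{-Ck^{36}\}.\qedhere
\]
\end{proof}

\subsection{Revolutions of the box}\label{sec:revolve}

In this section and the next we study the closed process before the maze breaks. We use the standard estimates \eqref{hit} and \eqref{race} of Appendix \ref{app:rw}.

A \emph{bump} is a step in which the walker tries to push the box and fails. By (G2), this happens only when the box is at a branch site and the walker is at its neighbor off the track. A bump is \emph{special} if the box is at $J^*$, and \emph{ordinary} otherwise.

The first lemma says that the length of a track is no obstruction to pushing the box along all of it.

\begin{lemma}\label{push}
Suppose that the walker is next to the box on the current track. With probability at least $c$, it pushes the box to the end of the track that lies ahead, within $C|G|^2$ steps and without a bump or an earlier arrival.
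\end{lemma}

\begin{proof}
The branch sites divide the track into at most nine pieces. Whenever the box is at a branch site, we require the next step to be a push, which has probability $1/(2d)$. So it suffices to treat one piece. Label its sites $0,1,\dots,L$ in the direction of the push, so that $1,\dots,L-1$ have degree two. The box is at some $i\in[1,L-1]$, the walker is at $i-1$, and we want to bring the box to $L$. No bump can occur before it gets there. If $L\le8$, we prescribe all the pushes. Otherwise let $p:=\lfloor L/4\rfloor$.

Suppose first that $i\le p$. Until the walker hits $p$ or $p+2$, it can meet the box only from behind, and every such push succeeds. So up to that time it is a simple random walk on the connected graph $G\setminus\{p+1\}$. In this graph the effective resistance from $i-1$ to $p$ is at most $L/4$. The resistance from $i-1$ to $p+2$ is at least $L-p-2\ge L/2$. By \eqref{race}, the walker hits $p$ first with probability at least $1/2$, and the box is then at $p+1$.

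Once the walker is at $p$ or beyond, with the box directly ahead, it reaches $L-1$ before $0$ with probability at least $p/L\ge1/8$, by gambler's ruin. The box is then at $L$.

Each of these stages has expected duration at most $C|G|^2$ by \eqref{hit}. Markov's inequality gives the time bound, after adjusting $c$ and $C$.
\end{proof}

\begin{lemma}\label{sojourn}
From any state of level less than $k$, the expected time until the next arrival is at most $C|G|^2$. The expected number of ordinary bumps before that arrival is at most $C$.
\end{lemma}

\begin{proof}
By (G3) and \eqref{hit}, the walker gets next to the box on the current track in expected time at most $C|G|^2$. With Lemma \ref{push}, this shows that from any state an arrival occurs within $C|G|^2$ steps with probability at least $c$. The first claim follows.

At an ordinary bump, the walker and the box occupy adjacent sites of one of the $2\times2$ squares. Two steps around this square bring the walker next to the box on the current track. By Lemma \ref{push}, each ordinary bump is therefore the last one before the next arrival with conditional probability at least $c$.
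\end{proof}

Backward pushes at the convex corners move the box outward. The concave corners repair this damage.

\begin{lemma}\label{stair}
After an arrival at $P_{j,0}$ with $2\le j<k$, with probability at least $1/2$ the next $2(j-1)$ arrivals take place at
\[
(b_{j-1},b_j),\ P_{j-1,0},\ (b_{j-2},b_{j-1}),\ \dots,\ P_{1,0}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the staircase from $P_{k,0}$ to $P_{1,0}$ that goes alternately $D$ steps west and $D$ steps south. At each of its corners it turns in the preferred direction. Let $W:=[-\ell/2,\ell/2]^2$. The set $G\cap W$ consists of $\Gamma$, the niches along it, and $2k+2$ straight corridors leading out of $W$. These are two sides of each ring, the prolongation of side $(1,1)$, and the entrance antenna. Outside the square $W_0:=[-(k+2)D,(k+2)D]^2$ the corridors are disjoint paths of length at least $\ell/4$. Hence
\begin{equation}\label{far}
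\Reff(G\cap W_0,\,G\setminus W)\ge\frac{\ell}{8(k+1)}.
\end{equation}

Suppose that the box has just been pushed along $\Gamma$ to a site $x\ne P_{1,0}$. The only cycles of $G\cap W$ are the $2\times2$ squares, and each square meets $\Gamma$ only in its junction and possibly the site just before it. So $x$ separates the walker, within $G\cap W$, from the part of $\Gamma$ after $x$. As long as the walker stays in $W$, the only push that can succeed is the next one along $\Gamma$. The site from which this push is made is the present position of the walker or, if $x$ is a corner, is two steps away through the niche.

Until it makes that push or leaves $W$, the walker is a simple random walk on the graph $G$ with all edges at $x$ deleted except the one used for the push. The resistance from the walker to $x$ in this graph is at most $3$, and deleting edges preserves \eqref{far}. By \eqref{race}, the walker leaves $W$ before pushing with probability at most $Ck/\ell$. At most $2Dk$ pushes are needed. So the total failure probability is at most $Ck^2/\ell$, which is less than $1/2$ for large $k$.
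\end{proof}

A \emph{round} lasts until the next arrival at $J^*$ or until the maze breaks, whichever comes first.

\begin{lemma}\label{round}
There is an integer $U$ with $|G|\le U\le Ck^9$ such that a round started from any state of level less than $k$ has the following properties.
\begin{enumerate}[(i)]
\item The expected number of ordinary bumps is at most $Ck$.
\item Its duration $\tau$ satisfies $\Prob(\tau>t)\le2e^{-t/U}$ for all $t\ge0$.
\item If the initial level is $1$, the maze breaks with probability at most $Ce^{-ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an arrival at a junction $J\ne J^*$, two steps through the niche bring the walker to $J-g$. By Lemma \ref{push}, with probability at least $c$ the next arrival is at the end of the bar that lies in the preferred direction.

Consider an arrival that does not end the round, and let $j$ be its level. At most six such preferred moves bring the box forward along ring $j$ to $P_{j,0}$, unless they end the round earlier. Lemma \ref{stair} brings it from there to $P_{1,0}$, and one more preferred move brings it to $J^*$. So, with probability at least $c$, the round ends at $J^*$ within $2k+7$ further arrivals, and the level does not exceed $j$ in the meantime.

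It follows that the expected number of arrivals in a round is at most $Ck$. By Lemma \ref{sojourn} and the strong Markov property, this gives (i) and $\E\tau\le Ck|G|^2\le Ck^9$. The last bound is uniform in the initial state, so Markov's inequality can be iterated to give (ii).

For (iii), recall that the level rises by at most one at a time. At the first arrival at each level $j=2,\dots,k-1$, the conditional probability of never reaching level $j+1$ in this round is at least $c$. So the maze breaks with probability at most $(1-c)^{k-2}$.
\end{proof}

\subsection{Bias of the walker}\label{sec:bias}

We now show that the missing niche at $J^*$ produces the bias \eqref{bias}. Let $h:G\to\mathbb R$ be a solution of
\[
\sum_{y\in G,\ y\sim x}\big(h(y)-h(x)\big)=\mathbf 1_{\{x=u\}}-\mathbf 1_{\{x=v\}}.
\]
This is the voltage of the unit current between $u$ and $v$ in the maze without the box. It is lowest at $u$, and it changes by at most $1$ along each edge.

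To a step in which the walker is at $x$ and chooses $e$, assign the \emph{score}
\[
\Delta(x,e):=\begin{cases}
h(x+e)-h(x) & \text{if } x+e\in G,\\
-1 & \text{if } (x,e)=(u,-e_1),\\
1 & \text{if } (x,e)=(v,e_1),\\
0 & \text{otherwise.}
\end{cases}
\]
Then $\sum_e\Delta(x,e)=0$ for every $x\in G$. So the total score $M_t$ of the first $t$ steps is a martingale with increments bounded by $1$. Let $S_t$ be the total score of the bumps among these steps. A step with $x+e\in G$ moves the walker unless it is a bump, and therefore
\begin{equation}\label{identity}
A(t)-B(t)=S_t-M_t+h(X_t)-h(X_0).
\end{equation}

\begin{lemma}\label{drift}
Let $\xi$ be the total score of the bumps in a round that starts with an arrival at $J^*$. For large $k$, we have $\E\xi\ge1$.
\end{lemma}

\begin{proof}
The whole current passes through each antenna, so $h(v')-h(u')=\Reff(u',v')$. This is at least $c\ell/k$ by \eqref{far}. The site $u'$ is within graph distance $Ck$ of $P_{1,0}$, along $\Gamma$. The site $v'$ is within graph distance $Ck$ of $J^*$, along the staircase through the corners $P_{j,1}$. Since $\ell=Dk^3$, we get
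\[
h(J^*)-h(P_{1,0})\ge c\ell/k-Ck\ge c\ell/(2k).
\]
By (G4), the function $h$ is linear between these two sites. Hence every special bump has score
\[
h(J^*)-h(J^*-e_1)\ge c/k .
\]

The round starts with the walker at $J^*-e_1$. There is no niche at $J^*$, so the box cannot move until the walker has gone back to $P_{1,0}$. At $J^*-e_1$, a bump and a step to the west are equally likely. Each step to the west leads to $P_{1,0}$ before a return with probability $1/(\ell-1)$. So the expected number of special bumps is at least $\ell-1$.

Every ordinary bump has score at least $-1$. By Lemma \ref{round}(i),
\[
\E\xi\ge c(\ell-1)/k-Ck\ge ck^2-Ck,
\]
which is at least $1$ for large $k$.
\end{proof}

To apply a law of large numbers, continue the process after each break by resetting the box to $J^*$ and the walker to $J^*-e_1$. Then all rounds after the initial one are independent and identically distributed, and $M_t$ is still a martingale. The next lemma follows from Lemmas \ref{round}(ii) and \ref{drift} by standard concentration bounds, see Appendix \ref{app:conc}.

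\begin{lemma}\label{conc}
With probability at least $1-Ce^{-cU}$, for all $t\ge4U^4$,
\[
S_t\ge\frac{t}{16U}\qquad\text{and}\qquad|M_t|\le\frac{t}{64U}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pump}]
At most $e^{\gamma k}+1$ rounds begin by time $e^{\gamma k}$, and each begins at level $1$. By Lemma \ref{round}(iii), for small enough $\gamma$ the maze breaks by that time with probability at most $Ce^{-\gamma k}$. The exceptional probability in Lemma \ref{conc} obeys the same bound, since $U\ge|G|\ge k^3$.

Outside these two events, let $4U^4\le t\le e^{\gamma k}$. No reset has occurred, so \eqref{identity} holds. Moreover $|h(X_t)-h(X_0)|\le|G|\le U\le t/(64U)$. Therefore
\[
A(t)-B(t)\ge\frac{t}{16U}-\frac{t}{64U}-\frac{t}{64U}=\frac{t}{32U}\ge\frac{B(t)}{32U}.\qedhere
\]
\end{proof}

\appendix

\section{Random walk estimates}\label{app:rw}

By simple random walk on a finite connected subgraph $H$ of $\Z^d$ we mean the chain that crosses each available edge with probability $1/(2d)$, and otherwise stays put. We write $\Reff$ for effective resistance with unit conductances, and $\sigma_F$ for the hitting time of a set $F$. See \cite[Chapter 2]{LP} for background.

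The commute time between $x$ and $y$ equals $2d\,|H|\,\Reff(x,y)$, and resistance is at most graph distance. Hence
\begin{equation}\label{hit}
\E_x\sigma_y\le2d\,|H|^2 .
\end{equation}

Let $F,F'$ be disjoint sets not containing $x$. An excursion from $x$ hits $F$ with probability $p_F=1/(2d\,\Reff(x,F))$, and likewise for $F'$. Looking at the first excursion that hits $F\cup F'$, we get the well-known bound
\begin{equation}\label{race}
\Prob_x(\sigma_F<\sigma_{F'})\le\frac{p_F}{p_{F\cup F'}}\le\frac{p_F}{p_{F'}}=\frac{\Reff(x,F')}{\Reff(x,F)}.
\end{equation}

\section{Concentration}\label{app:conc}

\begin{proof}[Proof of Lemma \ref{conc}]
Number the rounds $0,1,2,\dots$. Let $\tau_i$ be the duration of round $i$, and let $\xi_i$ be the total score of its bumps. The pairs $(\tau_i,\xi_i)$ with $i\ge1$ are i.i.d., and they satisfy $|\xi_i|\le\tau_i$, $\E\tau_i\le2U$ and $\E\xi_i\ge1$.

We use Bernstein's inequality \cite[Theorem 2.8.1]{Vershynin} in the following form. If $Y_1,Y_2,\dots$ are i.i.d.\ and $\Prob(|Y_1|>t)\le2e^{-t/U}$ for all $t\ge0$, where $U\ge1$, then
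\[
\Prob\big(|Y_1+\dots+Y_m-m\E Y_1|>m/2\big)\le2e^{-cm/U^2}.
\]
Apply this to $(\xi_i)$ and $(\tau_i)$, use Lemma \ref{round}(ii) for single rounds, and sum over $m$. We find that with probability at least $1-Ce^{-cU}$, for all $m\ge U^3$,
\[
\sum_{i=1}^m\xi_i\ge\frac m2,\qquad\sum_{i=1}^m\tau_i\le3Um,\qquad\max(\tau_0,\tau_{m+1})\le\frac m8 .
\]
On this event let $t\ge4U^4$, and let $m$ be the index of the last round completed by time $t$. Round $U^3$ is completed by time $4U^4$, so $m\ge U^3$. Also $t\le\tau_0+\dots+\tau_{m+1}\le4Um$. Hence
\[
S_t\ge\frac m2-\tau_0-\tau_{m+1}\ge\frac m4\ge\frac t{16U}.
\]
Finally, Azuma's inequality gives $\Prob(|M_t|>t/(64U))\le2e^{-ct/U^2}$. The sum of these bounds over $t\ge4U^4$ is at most $Ce^{-cU}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ani} H.~Ani, L.~Chung, E.~D. Demaine, J.~Diomidova, D.~Hendrickson and J.~Lynch, \emph{Pushing blocks via checkable gadgets: PSPACE-completeness of Push-1F and Block/Box Dude}, arXiv:2412.20079.

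\bibitem{BV} B.~Ya. Balagurov and V.~G. Vaks, \emph{Random walks of a particle on lattices with traps}, Sov. Phys. JETP \textbf{38} (1974), 968.

\bibitem{BR} O.~L. Bonomo and S.~Reuveni, \emph{Loss of percolation transition in the presence of simple tracer-media interactions}, Phys. Rev. Research \textbf{5} (2023), L042015; arXiv:2210.04343.

\bibitem{BSR} O.~L. Bonomo, I.~Shitrit and S.~Reuveni, \emph{Sokoban percolation on the Bethe lattice}, J. Phys. A \textbf{57} (2024), 33LT01.

\bibitem{Culberson} J.~Culberson, \emph{Sokoban is PSPACE-complete}, technical report, University of Alberta, 1997.

\bibitem{deGennes} P.~G. de Gennes, \emph{La percolation: un concept unificateur}, La Recherche \textbf{7} (1976), 919--927.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, \emph{On the number of distinct sites visited by a random walk}, Comm. Pure Appl. Math. \textbf{32} (1979), 721--747.

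\bibitem{KKS} H.~Kesten, M.~V. Kozlov and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. \textbf{30} (1975), 145--168.

\bibitem{Klinger} J.~Klinger, \emph{Pushy random walk on the Bethe lattice: a Galton--Watson perspective}, arXiv:2611.27386.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{SBR} I.~Shitrit, O.~L. Bonomo and S.~Reuveni, \emph{Pushing-induced arrest across lattices and dimensions}, arXiv:2603.04048.

\bibitem{SBK} P.~Singh, E.~Barkai and D.~A. Kessler, \emph{Sokoban random walk: a trapping perspective}, arXiv:2602.14180.

\bibitem{SKB} P.~Singh, D.~A. Kessler and E.~Barkai, \emph{Sokoban random walk: from environment reshaping to trapping crossover}, arXiv:2508.07825.

\bibitem{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

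\end{thebibliography}

\end{document}
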